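\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

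\begin{document}

\title[Classification of Yaglom limits]{Existence and classification of Yaglom limits for isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an isotropic L\'evy process to have a Yaglom limit in a Lipschitz cone, under any normalization, and we find all the possible limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $\bfX=(X_t\colon t\ge0)$ be a non-constant isotropic L\'evy process in $\Rd$. Its characteristic exponent is
\[
\psi(\xi)=\frac{b}{2d}|\xi|^2+\int_{\Rd}(1-\cos\xi\cdot z)\,\nu(dz),
\]
where $b\ge0$ and the L\'evy measure $\nu$ is invariant under orthogonal maps. Let $\Gamma$ be an open Lipschitz cone with vertex $0\in\partial\Gamma$ and let $\tau=\inf\{t\ge0\colon X_t\notin\Gamma\}$. We say that $\bfX$ has a \emph{Yaglom limit} from $x\in\Gamma$ if there are a positive function $g$ and a probability measure $\mu$ with $\mu(\Gamma)=1$ such that, weakly,
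\begin{equation}\label{eq:Y}
\P_x\big(X_t/g(t)\in\cdot\mid\tau>t\big)\Longrightarrow\mu,\qquad t\to\infty.
\end{equation}

Armstrong, Bogdan, Grzywny, Le\.zaj and Wang \cite{ABGLW} asked which pure-jump unimodal processes have such a limit. They proved existence when the L\'evy density satisfies a global scaling bound and varies regularly at infinity with index $-d-\alpha$, $\alpha\in(0,2)$, and $e^{-t\psi}$ is integrable for some $t$. We answer their question completely, for all isotropic processes. In particular we prove a converse: the existence of the limit \eqref{eq:Y}, with $g$ and $\mu$ unknown, forces $\bfX$ into the domain of attraction of a stable law. In narrow cones attraction is not sufficient, and a new family of limits appears.

To state the answer, for $r>0$ we let
\[
T(r)=\nu(|z|>r),\qquad \ell(r)=b+\int_\Rd(|z|\wedge r)^2\,\nu(dz),\qquad h(r)=\ell(r)/r^2,
\]
and for large $t$ we define $a(t)$ by $h(a(t))=1/t$. The cone enters through one number, the degree of homogeneity $p>0$ of the positive classical harmonic function on $\Gamma$ vanishing at $\partial\Gamma$. For instance, $p=1$ for a half-space and $p=2$ for a quadrant. For $r\ge2$ we put
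\[
H(r)=\begin{cases}
h(r), & p<2,\\[1mm]
\displaystyle h(r)\inf_{1\le\rho\le r/2}\Big\{\frac1{\log(r/\rho)}+\log\frac{\ell(r)}{\ell(\rho)}\Big\}, & p=2,\\[3mm]
\displaystyle r^{-p}\Big(1+\int_1^r\rho^{p-1}T(\rho)\,d\rho\Big), & p>2.
\end{cases}
\]
We consider two conditions, saying that large jumps are regular or negligible:
\begin{itemize}
\item[{\bf R}] $T$ is positive and regularly varying at infinity with index $-\gamma<0$.
\item[{\bf N}] $T(r)=o(H(r))$ as $r\to\infty$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\bfX$ be a non-constant isotropic L\'evy process and $\Gamma$ a Lipschitz cone. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bfX$ has a Yaglom limit from some $x\in\Gamma$.
\item[(b)] $\bfX$ has a Yaglom limit from every $x\in\Gamma$.
\item[(c)] {\bf R} or {\bf N} holds.
\end{enumerate}
\end{theorem}

By Karamata's theorem and the monotone density theorem, (c) simplifies when $p\ne2$. For $p<2$ it says that $\bfX$ is in the domain of attraction of an $\alpha$-stable law with $\alpha\in(0,2]$. For $p>2$ it says that $H$ is regularly varying with a negative index. For $p=2$ even finite variance is not enough, see Example~\ref{ex:quadrant}.

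We now describe the limits. For $\alpha\in(0,2]$ let $\bfZ$ be the isotropic $\alpha$-stable process normalized so that its function $h$ is $r^{-\alpha}$. Let $Q_t$ be its semigroup killed off $\Gamma$. We denote by $\mu_\alpha$ its Yaglom limit and by $\beta(\alpha)$ the degree of its Martin kernel at infinity, see \eqref{eq:vertex}. In particular $\beta(2)=p$. Let $\nu_\gamma$ be the isotropic measure with $\nu_\gamma(|z|>r)=r^{-\gamma}$. For $\alpha=2$ we define
\[
K_\gamma=\int_\Gamma Q_11(y)\,\nu_\gamma(dy),\qquad
\mu_{2,\gamma}(A)=\frac1{K_\gamma}\int_\Gamma Q_1\ind_A(y)\,\nu_\gamma(dy),
\]
the latter when $K_\gamma<\infty$, that is, when $\gamma<p$.

\begin{theorem}\label{thm:limits}
Assume {\bf R} or {\bf N}. Then \eqref{eq:Y} holds with $g=a$ for every $x\in\Gamma$, the function $t\mapsto\P_x(\tau>t)$ is regularly varying, and exactly one of the following occurs.
\begin{enumerate}
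\item[(i)] {\bf R} holds with $\gamma<2$. Then $\mu=\mu_\gamma$ and the index is $-\beta(\gamma)/\gamma$.
\item[(ii)] {\bf R} holds with $2\le\gamma<p$. Then $\mu=\mu_{2,\gamma}$, the index is $-\gamma/2$, and
\[
\P_x(\tau>t)\sim K_\gamma\,T(a(t))\,\E_x[\tau\wedge t].
\]
\item[(iii)] {\bf N} holds. Then $\mu=\mu_2$ and the index is $-p/2$.
\end{enumerate}
If $\bfX$ is unimodal, then the convergence in \eqref{eq:Y} is in total variation.
\end{theorem}

By the convergence of types, any other admissible $g$ is asymptotically a multiple of $a$. Thus Theorem~\ref{thm:limits} lists all Yaglom limits up to dilation. Its last statement gives convergence on all Borel sets, which is the form of the problem in \cite{ABGLW}.

We next review earlier work. For random walks on the half-line attracted to a stable law, conditional limit theorems go back to Durrett \cite{Durrett} and Doney \cite{Doney}. Haas and Rivero \cite{HR} characterized the existence of Yaglom limits for self-similar Markov processes on the half-line, where scaling is part of the hypothesis. In higher dimensions, Bogdan, Palmowski and Wang \cite{BPW} constructed $\mu_\alpha$, $\alpha<2$, for Lipschitz cones. Their theorem was extended to fat cones in \cite{BKLP}, to a class of non-symmetric stable processes in \cite{Lezaj}, and to unimodal processes in \cite{ABGLW}. Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} treated random walks in circular cones whose step density is close to the isotropic stable one. The limit $\mu_2$ was obtained for random walks under moment assumptions by Denisov and Wachtel \cite{DW15,DW24}. The same authors observed in \cite{DW12} that large jumps can change the survival exponent in a Weyl chamber. In dimension one, measures like $\mu_{2,\gamma}$ occur as quasi-stationary distributions of the Ornstein--Uhlenbeck process \cite{LSM}. The multidimensional results just listed all assume attraction to a stable law from the start and give sufficient conditions.

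The proof of necessity rests on the following observation. Far from the origin, the conditioned law at time $t$ is proportional to $\nu$. Since one measure $\mu$ serves for all large $t$, the ratios $T(2r)/T(r)$ for \emph{all} large $r$ are close to a single number, read off from the tail of $\mu$. Hence they converge. To control the errors without any regularity of $\nu$ or $\mu$ we use P\'olya peaks, as in the Mercerian theorems of Drasin and Shea \cite[Section~2.5 and Chapter~5]{BGT}. For sufficiency we identify the entrance laws that arise as limits of the rescaled process. This uses the vertex asymptotics of \cite{BPW} and \cite{BS}, but no heat kernel estimates for $\bfX$. The recursive bounds of Section~\ref{sec:surv} are in the spirit of \cite{DW24} and of the Lyapunov criteria in \cite{CV}. Isotropy is essential in our converse, and we do not know its analogue for anisotropic processes.

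Section~\ref{sec:prelim} collects notation and elementary bounds, and Section~\ref{sec:surv} estimates the survival probability. Necessity is proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suf}, both with an implicit form of {\bf N}. In Section~\ref{sec:N} we make this form explicit, prove the theorems and give examples.

\section{Notation and preliminaries}\label{sec:prelim}

We fix $x\in\Gamma$. Constants $c,C\in(0,\infty)$ may depend on $\bfX$, $\Gamma$, $x$ and on their subscripts, and may change from line to line. We write $f\lesssim f'$ if $f\le Cf'$, and $f\approx f'$ if $f\lesssim f'\lesssim f$. We let $B_r=\{|y|<r\}$, $\delta(y)=\dist(y,\Gamma^c)$ and $f_r(y)=f(y/r)$. We call $\delta(y)$ the \emph{depth} of $y$. Note that $\delta(y)\le|y|$.

We have $\ell(r)=b+2\int_0^r\rho T(\rho)\,d\rho$ and $T\le h$. The function $h$ is continuous and eventually strictly decreasing to $0$. For $0<\theta\le1$,
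\begin{equation}\label{eq:h}
h(r)\le h(\theta r)\le\theta^{-2}h(r),\qquad a(\theta t)\le\theta^{1/2}a(t).
\end{equation}
The generator $\calL$ of $\bfX$ satisfies $|\calL f_r|\le C_fh(r)$ for $f\in C_b^2(\Rd)$. Let $\sigma_r=\inf\{t\ge0\colon|X_t|>r\}$. Pruitt's estimates \cite{Pruitt}, see also \cite{BGR}, state that
\begin{equation}\label{eq:Pruitt}
\P_0(\sigma_r\le t)\le Cth(r),\qquad \E_0\sigma_r\le C/h(r),\qquad r,t>0,
\end{equation}
with $C$ depending only on $d$.

After a rotation, $\Gamma$ is the region above the graph of a homogeneous Lipschitz function. Hence there are $\kappa\in(0,1)$ and a closed circular cone $\calC$ with non-empty interior such that for $z\in\calC$,
\begin{equation}\label{eq:cone}
\delta(y+z)\ge\delta(y)+\kappa|z|\ \text{ if }y\in\overline\Gamma,\qquad
\dist(y-z,\Gamma)\ge\kappa|z|\ \text{ if }y\in\Gamma^c.
\end{equation}
Let $q>0$ be the fraction of the unit sphere occupied by $\calC$. By isotropy, given any rotation invariant event, an increment of $\bfX$ lies in $\calC$ with probability at least $q$. The same is true of $-\calC$, and of the displacement at the exit from a ball centered at the starting point.

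Let $S_r=\inf\{t\ge0\colon\delta(X_t)\ge r\}$. We shall work with
\begin{gather*}
\sn_t(dy)=\P_x(X_t\in dy,\,\tau>t),\qquad u(t)=\P_x(\tau>t),\qquad U(t)=\E_x[\tau\wedge t],\\
D(r)=\P_x(S_r<\tau),\qquad m_t(r)=\P_x(\sigma_r<\tau,\,\sigma_r\le t),\qquad m(r)=\P_x(\sigma_r<\tau),
\end{gather*}
and
\[
\lambda(t)=U(t)\,T(a(t))/u(t).
\]
The ratio $\lambda$ compares survival by one large jump with survival in general. We will see that {\bf N} is equivalent to $\lambda(t)\to0$. Since $U$ is concave, $U(t)\ge tu(t)$ and $U(\theta t)\ge\theta U(t)$ for $\theta\le1$.

\begin{lemma}\label{lem:basic}
Let $r,t>0$ and $y\in\Gamma$.
\begin{enumerate}
\item[(a)] If $\delta(y)\le r$, then $\P_y(\tau\le C/h(r))\ge c$. For every $y$ we have
\[
\E_y\int_0^\tau\ind\{\delta(X_s)\le r\}\,ds\le C/h(r).
\]
\item[(b)] $D(2r)\ge cD(r)>0$ and $u(t)\ge cD(r)e^{-Cth(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:h} and \eqref{eq:Pruitt}, the displacement exceeds $r/\kappa$ before time $C/h(r)$ with probability at least $1/2$. With probability at least $q/2$ it is moreover in $-\calC$ at that moment. Then the process is outside $\Gamma$ by \eqref{eq:cone}. For the second claim, wait for time $C/h(r)$ after each entrance into $\{\delta\le r\}$. The number of such rounds before $\tau$ is dominated by a geometric variable.

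(b) Start at depth at least $r$ and stop when the displacement exceeds $r/2$. With probability $q$ it lies in $\calC$, and then the process is alive and its depth has grown by at least $\kappa r/2$. Repeating this $\lceil2/\kappa\rceil$ times gives $D(2r)\ge cD(r)$. Positivity follows from $D(\delta(x))=1$.

Next, let $t_0=c/h(r)$ with $c$ small. With probability at least $q/2$, the displacement stays below $r/2$ up to time $t_0$ and lies in $\calC$ at time $t_0$. Then the process is alive and its depth has not decreased. Iterating after $S_r$ we get $u(t)\ge D(r)(q/2)^{1+t/t_0}$.
\end{proof}

\begin{lemma}\label{lem:rec}
For $r>|x|$ and $t>0$,
\begin{align}
m_t(4r)&\le T(r)U(t)+Cth(r)\,m_t(r),\label{eq:rec}\\
T(r)U(t)&\le C\big(1+th(r)\big)D(r).\label{eq:TU}
\end{align}
\end{lemma}

\begin{proof}
The expected number of jumps longer than $r$ up to time $\tau\wedge t$ is $T(r)U(t)$. If there is none and $\sigma_r\le\tau\wedge t$, then $|X_{\sigma_r}|\le2r$. So \eqref{eq:rec} follows from the strong Markov property and \eqref{eq:Pruitt}.

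Let $J$ be the time of the first jump in $\calC\cap\{|z|>r\}$ and let $E=\{J\le\tau\wedge t\}$. By the compensation formula, $\P_x(E)=qT(r)\E_x[J\wedge\tau\wedge t]$. Also $U(t)\le\E_x[J\wedge\tau\wedge t]+t\P_x(E)$. Hence $T(r)U(t)\le(1/q+tT(r))\P_x(E)$. By \eqref{eq:cone}, $\P_x(E)\le D(\kappa r)\le CD(r)$.
\end{proof}

The next lemma links the tail of $\sn_t$ to the L\'evy measure.

\begin{lemma}\label{lem:jump}
Let $f\in C_b^2(\Rd)$ vanish on $\Gamma^c\cup B_{2\rho}$. If $0<\epsilon<\rho$, $r>|x|/\epsilon$ and $t>0$, then
\[
\big|\sn_t(f_r)-U(t)\nu(f_r)\big|\le C_{f,\rho}\big(\epsilon\,U(t)T(\rho r)+th(r)\,m_t(\epsilon r)\big).
\]
\end{lemma}

\begin{proof}
Since $f_r(x)=f_r(X_\tau)=0$, Dynkin's formula gives $\sn_t(f_r)=\int_0^t\sn_s(\calL f_r)\,ds$. If $|y|\le\epsilon r$, then $\calL f_r(y)=\int f_r(y+z)\,\nu(dz)$, which differs from $\nu(f_r)$ by at most $\epsilon\|\nabla f\|_\infty T(\rho r)$. For the other $y$ we use $|\calL f_r(y)|+|\nu(f_r)|\le C_{f,\rho}h(r)$ and $\sn_s(|y|>\epsilon r)\le m_t(\epsilon r)$.
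\end{proof}

We close the section with known facts about stable processes. We say that $\bfX$ is \emph{attracted} to $\bfZ$ if $(X_{st}/a(t)\colon s\ge0)$, started at $0$, converges to $\bfZ$ in the Skorokhod space as $t\to\infty$. By the classical criteria and \cite[Corollary~VII.3.6]{JS}, this happens in two cases:
\begin{itemize}
\item if {\bf R} holds with $\gamma<2$, and then $\alpha=\gamma$ and $T/h\to1-\gamma/2$;
\item if $T=o(h)$, and then $\alpha=2$. This includes {\bf R} with $\gamma\ge2$.
\end{itemize}
In both cases $h$ is regularly varying with index $-\alpha$, and $a$ with index $1/\alpha$.

Suppose that $\bfX$ is attracted to $\bfZ$, $t_k\to\infty$, $a_k=a(t_k)$, $y_k\to y\in\overline\Gamma$ and $s>0$. Then for bounded continuous $f$,
\begin{equation}\label{eq:conv}
\E_{a_ky_k}\big[f(X_{st_k}/a_k);\,\tau>st_k\big]\to Q_sf(y).
\end{equation}
Indeed, $\bfZ$ started on $\partial\Gamma$ leaves $\overline\Gamma$ at once, by \eqref{eq:cone} and Blumenthal's zero-one law. Together with quasi-left-continuity, this shows that almost surely either the closure of $Z[0,s]$ is a compact subset of $\Gamma$, or $\bfZ$ leaves $\overline\Gamma$ before time $s$. So the functional in \eqref{eq:conv} is almost surely continuous. For the same reason $Q_sf(y)$ is continuous in $(s,y)\in(0,\infty)\times\overline\Gamma$ and vanishes for $y\in\partial\Gamma$.

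There are a probability measure $\mu_\alpha$ on $\Gamma$ and a continuous function $M_\alpha$, positive on $\Gamma$, zero outside and homogeneous of degree $\beta=\beta(\alpha)>0$, such that
\begin{equation}\label{eq:vertex}
\lim_{\Gamma\ni y\to0}\frac{Q_sf(y)}{M_\alpha(y)}=\chi_s(f):=s^{-\beta/\alpha}\int f(s^{1/\alpha}z)\,\mu_\alpha(dz)
\end{equation}
for bounded Lipschitz $f$, locally uniformly in $s>0$. For $\alpha<2$ this is \cite[Theorems~3.1 and~3.3]{BPW} combined with scaling. For $\alpha=2$, $M:=M_2$ is the harmonic function of degree $p$ and $\mu_2(dy)=cM(y)e^{-d|y|^2/2}\,dy$. In this case \eqref{eq:vertex} follows from the eigenfunction expansion of the heat kernel in \cite{BS}. The expansion is uniform up to $\partial\Gamma$, because on a Lipschitz domain each eigenfunction is bounded by the first one times a power of its eigenvalue \cite{DS}. In particular $K_\gamma<\infty$ if and only if $\gamma<p$.

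\section{Estimates of the survival probability}\label{sec:surv}

In this section we assume that
\begin{equation}\label{eq:S}
\lim_{R\to\infty}\limsup_{r\to\infty}h(Rr)/h(r)=0.
\end{equation}
By iteration, there is then $\alpha_0>0$ such that
\begin{equation}\label{eq:S2}
h(Rr)\le CR^{-\alpha_0}h(r),\qquad R,r\ge1,
\end{equation}
and $a(2t)\lesssim a(t)$. Of course, \eqref{eq:S} holds when $\bfX$ is attracted to a stable process.

\begin{lemma}\label{lem:layer}
Assume \eqref{eq:S}. Then
\[
\lim_{\epsilon\to0}\limsup_{t\to\infty}\sup_{\delta(y)\le\epsilon a(t)}\P_y(\tau>t)=0.
\]
\end{lemma}

\begin{proof}
Fix integers $n,L\ge2$. Let $r_j=L^j\epsilon a(t)$ and $s_j=C/h(r_j)$, with $C$ from Lemma~\ref{lem:basic}(a). Run the process for consecutive periods of lengths $s_0,\dots,s_{n-1}$. If the $j$-th period starts at depth at most $r_j$, then the process is killed during it with probability at least $c$. By \eqref{eq:Pruitt} and \eqref{eq:S2}, it ends at depth greater than $r_{j+1}$ with probability at most $CL^{-\alpha_0}$. Therefore
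\[
\P_y(\tau>s_0+\dots+s_{n-1})\le(1-c)^n+CnL^{-\alpha_0},
\]
which is small for suitable $n$ and $L$. For small $\epsilon$ and large $t$, the total length of the periods is at most $Cn(L^n\epsilon)^{\alpha_0}t\le t$.
\end{proof}

\begin{proposition}\label{prop:surv}
Assume \eqref{eq:S}. For large $t$,
\begin{equation}\label{eq:comp}
u(t)\approx u(2t)\approx D(a(t))\approx m(a(t)),\qquad\lambda(t)\le C.
\end{equation}
Moreover, there is $\epsilon>0$ such that $\sn_t(\delta>\epsilon a(t))\ge cu(t)$ for large $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $u(t)\gtrsim D(a(t))$ and $D(a(2t))\ge c_0D(a(t))$ for some $c_0>0$. By Lemma~\ref{lem:layer} and the Markov property, for each $\theta>0$ there is $\epsilon>0$ such that for large $t$,
\begin{equation}\label{eq:lyap}
u(2t)\le\theta u(t)+\sn_t(\delta>\epsilon a(t)).
\end{equation}
The last term is at most $D(\epsilon a(t))\le C_\epsilon D(a(2t))$. Take $\theta=c_0/2$. Then the ratio $v(t)=u(t)/D(a(t))$ satisfies $v(2t)\le v(t)/2+C$. It is locally bounded, hence bounded. This proves $u(t)\approx D(a(t))\approx u(2t)$. Now \eqref{eq:lyap} with a smaller $\theta$ gives the last assertion, and \eqref{eq:TU} gives $\lambda\le C$.

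Clearly $m(r)\ge D(2r)\gtrsim D(r)$. For the converse let $t=\theta/h(r)$, where $\theta\le1$ and $r$ is large. By Lemma~\ref{lem:rec} and what we have just proved,
\[
m(4r)\le u(t)+m_t(4r)\le C_\theta D(r)+C\theta\,m(r).
\]
Since $D(4r)\gtrsim D(r)$, a small $\theta$ shows as before that $m/D$ is bounded.
\end{proof}

From \eqref{eq:comp}, \eqref{eq:TU} and Lemma~\ref{lem:basic}(b) we also get, for every $\epsilon>0$ and large $t$,
\begin{equation}\label{eq:eps}
m(\epsilon a(t))+U(t)T(\epsilon a(t))\le C_\epsilon u(t).
\end{equation}

\section{Necessary conditions}\label{sec:nec}

Throughout this section we assume \eqref{eq:Y} and nothing else. We write $\pi_t=\sn_t/u(t)$.

\subsection{The normalization}
We first observe that $\P_x(\tau=t)=0$ for $t>0$. If $\bfX$ is compound Poisson, then $\tau$ is a jump time and this is clear. Otherwise $X_t$ has no atoms \cite[Theorem~27.4]{Sato}. For $d\ge2$ its law is then absolutely continuous, being the convolution of two mixtures of uniform distributions on spheres. In every dimension $\P_x(X_t\in\partial\Gamma)=0$, and the claim follows.

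Thus $\pi_t$ is weakly continuous in $t$, and the solution $g_0(t)$ of
\[
\int\frac{|y|}{g_0(t)+|y|}\,\pi_t(dy)=\frac12
\]
is continuous. By \eqref{eq:Y}, $g_0/g$ converges to a positive constant. After a dilation of $\mu$ we may therefore assume that $g$ is continuous.

\begin{lemma}\label{lem:scale}
Condition \eqref{eq:S} holds, and $g(t)\approx a(t)$ for large $t$.
\end{lemma}

\begin{proof}
Let $t_k\to\infty$ and $s_kh(g(t_k))\to0$. By \eqref{eq:Pruitt}, the maximal displacement over time $s_k$ is $o(g(t_k))$ in probability. Since $\mu(\Gamma)=1$, the law $\pi_{t_k+s_k}$ rescaled by $g(t_k)$ converges to $\mu$. By the convergence of types, $g(t_k+s_k)/g(t_k)\to1$. Hence there are $\theta\in(0,1)$ and $t_*$ such that
\begin{equation}\label{eq:slow}
g(t+s)<2g(t)\qquad\text{if }t\ge t_*\text{ and }0\le s\le\theta/h(g(t)).
\end{equation}

The function $g$ is unbounded. Otherwise $\pi_t(B_R)\ge1/2$ for some $R$ and all large $t$, so $u$ decays exponentially by Lemma~\ref{lem:basic}(a). This contradicts Lemma~\ref{lem:basic}(b), because $h(r)\to0$. Consequently every large $r$ equals $g(t)$ for some $t=t(r)$, and $t(r)\to\infty$.

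Choose $\epsilon$ with $\mu(\delta>\epsilon)>1/2$. Let $R\ge1$, $t=t(r)$ and $s=\theta/h(r)$. Consider the event that
\begin{itemize}
\item $\tau>t$ and $\delta(X_t)>\epsilon r$;
\item during $[t,t+s]$, the process with its jumps longer than $Rr$ removed moves by at most $\epsilon r$;
\item during $[t,t+s]$ there is exactly one jump longer than $Rr$, and it lies in $\calC$.
\end{itemize}
These three events are independent. After decreasing $\theta$, the second has probability at least $1/2$ by \eqref{eq:Pruitt}, for all $R$. The third has probability at least $qsT(Rr)/e$. By \eqref{eq:cone}, on their intersection $\tau>t+s$ and $|X_{t+s}|\ge\kappa Rr$. Using \eqref{eq:slow} we obtain
\[
c\limsup_{r\to\infty}\frac{T(Rr)}{h(r)}\le\limsup_{r\to\infty}\pi_{t+s}(|y|\ge\kappa Rr)\le\mu(|y|\ge\kappa R/2),
\]
with $c$ independent of $R$. Since $h(R^2r)\le T(Rr)+R^{-2}h(r)$, we get \eqref{eq:S}.

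The last assertion of Proposition~\ref{prop:surv} and tightness in \eqref{eq:Y} give $g\gtrsim a$. In particular $g\to\infty$. For large $t$ there is thus $t'\in[t_*,t]$ with $g(t')=g(t)/2$. By \eqref{eq:slow}, $t\ge t-t'>\theta/h(g(t)/2)$. So $h(g(t))\ge\theta h(a(t))/4$, and \eqref{eq:S2} gives $g\lesssim a$.
\end{proof}

\subsection{The tail of the L\'evy measure}

\begin{proposition}\label{prop:nec}
If \eqref{eq:Y} holds, then {\bf R} holds or $\lambda(t)\to0$.
\end{proposition}

\begin{proof}
For $R\ge1$ let
\[
\Psi(R)=\limsup_{t\to\infty}\frac{U(t)T(Rg(t))}{u(t)},\qquad
\Phi(R)=\limsup_{t\to\infty}\frac{m_t(Rg(t))}{u(t)}.
\]
Both functions are non-increasing, and they are finite by Lemma~\ref{lem:scale} and \eqref{eq:eps}. By \eqref{eq:S2}, $\limsup_tth(Rg(t))\le CR^{-\alpha_0}$. So \eqref{eq:rec} gives $\Phi(4R)\le\Psi(R)+CR^{-\alpha_0}\Phi(R)$. Iterating $n$ times,
\begin{equation}\label{eq:Phi}
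\Phi(R)\le C_n\big(\Psi(4^{-n}R)+R^{-n\alpha_0}\big),\qquad R\ge4^n.
\end{equation}

Suppose first that $R^k\Psi(R)$ is bounded for every $k$. Let $t'=cR^{-2}t$, where $c$ is so small that $Rg(t')\le a(t)$ for large $t$; see \eqref{eq:h}. We have $U(t)\le CR^2U(t')$. By \eqref{eq:comp}, $u(t')\le CR^{k_0}u(t)$ for some fixed $k_0$. Hence $\limsup\lambda\le CR^{k_0+2}\Psi(R)$ for every $R\ge1$, and so $\lambda(t)\to0$.

Suppose now that $R^k\Psi(R)$ is unbounded for some $k$. Then $T>0$. Choosing points at which this function is at least half of its running supremum, we find $R_j\to\infty$ such that
\[
R_j^k\Psi(R_j)\ge1,\qquad R^k\Psi(R)\le2R_j^k\Psi(R_j)\quad\text{for }1\le R\le R_j.
\]
Put $\Psi_j=\Psi(R_j)$. By \eqref{eq:Phi} with $n\alpha_0\ge k$, for every $\epsilon>0$ and large $j$,
\begin{equation}\label{eq:peak}
\Psi(\epsilon R_j)+\Phi(\epsilon R_j)\le C_\epsilon\Psi_j.
\end{equation}

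Fix a smooth function $\omega\ge0$ on the unit sphere, with mean $1$ and compact support in $\Gamma$. Let $\varphi$ be a smooth non-decreasing function on $[0,\infty)$, equal to $0$ near $0$ and to $1$ near infinity. We put $f^\varphi(y)=\varphi(|y|)\omega(y/|y|)$. By isotropy,
\[
\nu(f_r^\varphi)=F_\varphi(r):=\int\varphi(|z|/r)\,\nu(dz).
\]
We apply Lemma~\ref{lem:jump} to $f^\varphi$ with $r=R_jg(t)$, divide by $u(t)$ and use \eqref{eq:Y}. With $\rho$ depending on $\varphi$ and any $\epsilon<\rho$, for large $j$ we get
\[
\limsup_{t\to\infty}\Big|\mu(f^\varphi_{R_j})-\frac{U(t)}{u(t)}F_\varphi(R_jg(t))\Big|
\le C_\varphi\big(\epsilon\Psi(\rho R_j)+R_j^{-\alpha_0}\Phi(\epsilon R_j)\big).
\]
By \eqref{eq:peak}, letting $j\to\infty$ and then $\epsilon\to0$,
\begin{equation}\label{eq:key}
\limsup_{t\to\infty}\Big|\mu(f^\varphi_{R_j})-\frac{U(t)}{u(t)}F_\varphi(R_jg(t))\Big|=o(\Psi_j).
\end{equation}
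Since $F_\varphi(r)\le T(\rho r)$, this implies $\mu(f^\varphi_{R_j})\le C_\varphi\Psi_j$. If $\varphi_0$ is such a function and equals $1$ on $[1,\infty)$, then $F_{\varphi_0}\ge T$, and \eqref{eq:key} implies $\mu(f^{\varphi_0}_{R_j})\ge(1-o(1))\Psi_j$.

Now divide \eqref{eq:key} for $\varphi$ by \eqref{eq:key} for $\varphi_0$. The unknown factor $U(t)/u(t)$ cancels. As $g$ is continuous and tends to infinity, $R_jg(t)$ runs through all large numbers. Hence
\[
\limsup_{r\to\infty}\bigg|\frac{F_\varphi(r)}{F_{\varphi_0}(r)}-\frac{\mu(f^\varphi_{R_j})}{\mu(f^{\varphi_0}_{R_j})}\bigg|\to0,\qquad j\to\infty.
\]
The first ratio does not depend on $j$, and the second does not depend on $r$. Therefore $F_\varphi(r)/F_{\varphi_0}(r)$ has a finite limit as $r\to\infty$.

Taking for $\varphi$ the dilations of $\varphi_0$, we see that $F_{\varphi_0}(sr)/F_{\varphi_0}(r)$ has a finite limit for every $s>0$. The limit is positive, as we may replace $s$ by $1/s$. So $F_{\varphi_0}$ is regularly varying. Its index $-\gamma\le0$ does not depend on $\varphi_0$, because any two such functions are asymptotically proportional. If $\varphi_0$ vanishes on $[0,1-\epsilon]$, then
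\[
F_{\varphi_0}\big(r/(1-\epsilon)\big)\le T(r)\le F_{\varphi_0}(r).
\]
Letting $\epsilon\to0$, we conclude that $T$ is regularly varying with index $-\gamma$. If $\gamma$ were $0$, then Karamata's theorem would give $h\sim T$, contrary to \eqref{eq:S}. Thus {\bf R} holds.
\end{proof}

\section{Rescaled process}\label{sec:suf}

Let $t_k\to\infty$ and $a_k=a(t_k)$. For $s>0$ we define the finite measures
\[
\eta_s^k(A)=\P_x\big(X_{st_k}/a_k\in A,\ \tau>st_k\big)/u(t_k).
\]
The next lemma splits their limit into a part created by an early large jump and a part issuing from the vertex.

\begin{lemma}\label{lem:entrance}
Let $\bfX$ be attracted to $\bfZ$. Suppose that for some $w\ge0$, $\gamma>0$ and every $\epsilon>0$,
\begin{equation}\label{eq:w}
\lim_{s\to0}\limsup_{k\to\infty}\Big|\frac{U(st_k)T(\epsilon a_k)}{u(t_k)}-w\epsilon^{-\gamma}\Big|=0.
\end{equation}
Then $v:=w\,\nu_\gamma(Q_11)\le1$, where $0\cdot\infty=0$, and for every $t>0$,
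\[
\eta_t^k\Longrightarrow w\,\nu_\gamma Q_t+(1-v)\chi_t,\qquad k\to\infty.
\]
\end{lemma}

\begin{proof}
For fixed $s$ the masses of $\eta_s^k$ are bounded, by \eqref{eq:comp}. By \eqref{eq:rec}, \eqref{eq:eps} and \eqref{eq:w},
\begin{equation}\label{eq:init1}
\limsup_{s\to0}\limsup_{k\to\infty}\eta_s^k(|y|>4\epsilon)\le w\epsilon^{-\gamma},\qquad\epsilon>0.
\end{equation}
For $s<t$, the Markov property and \eqref{eq:Pruitt} give
\[
\eta_t^k(|y|>2R)\le\eta_s^k(|y|>R)+Ct\,t_kh(Ra_k)\,\eta_s^k(\Gamma).
\]
We make the first term small by \eqref{eq:init1}, and then the second by increasing $R$. So $(\eta_t^k)_k$ is tight for every $t$.

Fix $t$. Every subsequence has a further one along which $\eta_s^k$ converges weakly to a measure $\eta_s$ on $\overline\Gamma$, for $s=t$ and all rational $s>0$. By \eqref{eq:conv}, $\eta_t=\eta_sQ_{t-s}$ for $s<t$, and the same holds with $1$ in place of $t$. It suffices to identify $\eta_t$. Below $s\to0$ through the rationals.

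Let $f\in C_c^\infty(\Gamma)$ and let $\bar f(\rho)$ be its mean over the sphere of radius $\rho$. By isotropy $\nu(f_r)=\int_0^\infty\bar f'(\rho)T(\rho r)\,d\rho$. As $T$ is monotone, \eqref{eq:w} holds locally uniformly in $\epsilon$. Lemma~\ref{lem:jump} at time $st_k$ with $r=a_k$, together with \eqref{eq:eps}, now gives
\begin{equation}\label{eq:init2}
\lim_{s\to0}\eta_s(f)=w\,\nu_\gamma(f).
\end{equation}

Next let $f$ be bounded and Lipschitz. Let $0\le\phi_\epsilon\le1$ be continuous, equal to $1$ on $B_\epsilon$ and to $0$ outside $B_{2\epsilon}$. The function $(1-\phi_\epsilon)Q_{t-s}f$ is bounded, jointly continuous, and vanishes on $B_\epsilon\cup\partial\Gamma$. By \eqref{eq:init1}, the measures $\eta_s$ restricted to $B_\epsilon^c$ are bounded and tight as $s\to0$. With \eqref{eq:init2} we get
\[
\lim_{s\to0}\eta_s\big((1-\phi_\epsilon)Q_{t-s}f\big)=w\,\nu_\gamma\big((1-\phi_\epsilon)Q_tf\big).
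\]
On the other hand, by \eqref{eq:vertex},
\[
\eta_s(\phi_\epsilon Q_{t-s}f)=\big(\chi_t(f)+o(1)\big)\,\eta_s(\phi_\epsilon M_\alpha),\qquad s,\epsilon\to0.
\]
The two left-hand sides, before passing to the limit, add up to $\eta_t(f)$. For $t=1$ and $f=1$ we have $\eta_1(1)=\chi_1(1)=1$. This shows that $v\le1$, and that $\eta_s(\phi_\epsilon M_\alpha)\to1-v$ as $s\to0$ and then $\epsilon\to0$. For general $t$ and $f$ we therefore obtain $\eta_t(f)=w\,\nu_\gamma(Q_tf)+(1-v)\chi_t(f)$.
\end{proof}

\begin{proposition}\label{prop:suf}
In each of the following cases \eqref{eq:Y} holds with $g=a$ and $u$ is regularly varying.
\begin{enumerate}
\item[(i)] If {\bf R} holds with $\gamma<2$, then $\mu=\mu_\gamma$ and the index is $-\beta(\gamma)/\gamma$.
\item[(ii)] If {\bf R} holds with $2\le\gamma<p$, then $K_\gamma\lambda(t)\to1$, $\mu=\mu_{2,\gamma}$ and the index is $-\gamma/2$.
\item[(iii)] If $\lambda(t)\to0$, then $T=o(h)$, $\mu=\mu_2$ and the index is $-p/2$.
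\end{enumerate}
If {\bf R} holds with $\gamma\ge\max(2,p)$, then $\lambda(t)\to0$.
\end{proposition}

\begin{proof}
The mass of $\eta_s^k$ is $u(st_k)/u(t_k)$, so Lemma~\ref{lem:entrance} yields both the limit and the index.

(i) Here $tT(a(t))\to1-\gamma/2>0$. So $\lambda\le C$ means that $U(t)\le CtU'(t)$. Hence $U(st)\le s^cU(t)$ for fixed $s<1$ and large $t$. Together with \eqref{eq:eps} this gives \eqref{eq:w} with $w=0$ for every sequence $t_k$.

(iii) We have $tT(a(t))\le\lambda(t)\to0$, so $T=o(h)$ and $\alpha=2$. Let $t'=\min(\epsilon^2,1)t$. If $st\le t'$, then by \eqref{eq:h} and \eqref{eq:comp},
\[
U(st)T(\epsilon a(t))\le\lambda(t')u(t')=o(u(t)).
\]
Again \eqref{eq:w} holds with $w=0$.

Now assume {\bf R} with $\gamma\ge2$, so that $T=o(h)$ and $\alpha=2$. The function $\lambda$ is bounded. Let $t_k\to\infty$ be any sequence with $\lambda(t_k)\to w$. We claim that \eqref{eq:w} holds. For $w=0$ this is clear from {\bf R}. For $w>0$ we have
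\[
\frac{U(t_k)-U(st_k)}{U(t_k)}\le C_s\frac{t_ku(t_k)}{U(t_k)}=C_s\frac{t_kT(a_k)}{\lambda(t_k)}\to0,
\]
and the claim again follows from {\bf R}. By Lemma~\ref{lem:entrance}, $v=wK_\gamma\le1$. If $\gamma\ge p$, then $K_\gamma=\infty$, so $w=0$. This proves the last assertion.

(ii) Let $\gamma<p$. By scaling, $\nu_\gamma(Q_s1)=s^{-\gamma/2}K_\gamma$. So Lemma~\ref{lem:entrance} gives
\[
u(2t_k)/u(t_k)\to v2^{-\gamma/2}+(1-v)2^{-p/2}.
\]
Since $U$ increases and $T(a(2t))/T(a(t))\to2^{-\gamma/2}$,
\[
\liminf_{k\to\infty}\frac{\lambda(2t_k)}{\lambda(t_k)}\ge\frac1{v+(1-v)2^{(\gamma-p)/2}}.
\]
The right-hand side is at least $1$, and exceeds $1$ if $v<1$. Consequently, for each $v_0<1$ there are $\theta>1$ and $t_0$ such that for $t\ge t_0$,
\[
\lambda(2t)\ge v_0\lambda(t),\qquad\text{and}\qquad\lambda(2t)\ge\theta\lambda(t)\ \text{ if }K_\gamma\lambda(t)\le v_0.
\]
As $\lambda$ is bounded away from zero on $[t_0,2t_0]$, it follows that $\liminf K_\gamma\lambda\ge v_0^2$. Hence $v=1$ for every sequence as above. Thus $K_\gamma\lambda(t)\to1$ and $\eta_s^k\Rightarrow\nu_\gamma Q_s/K_\gamma$.
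\end{proof}

\section{Negligible jumps}\label{sec:N}

It remains to show that $\lambda(t)\to0$ is equivalent to {\bf N}. Each of the two conditions implies $T=o(h)$, by Proposition~\ref{prop:suf} and because $H\lesssim h$. So we assume $T=o(h)$ until the end of Section~\ref{sec:crit}. Then $\ell$ is slowly varying and the results of Section~\ref{sec:surv} apply.

\subsection{The harmonic function of the cone}
The function $M$ is subharmonic on $\Rd$. By homogeneity and boundary H\"older continuity, $M(y)\le C\delta(y)^\vartheta|y|^{p-\vartheta}$ for some $\vartheta\in(0,p]$. Let $\Delta_\rho(y)$ be the mean of $M$ over the sphere with center $y$ and radius $\rho$, minus $M(y)$. For $y\in\Gamma$,
\begin{equation}\label{eq:Delta}
0\le\Delta_\rho(y)\le C\rho^\vartheta(|y|+\rho)^{p-\vartheta}\ind\{\delta(y)<\rho\},\qquad
\Delta_\rho(y)\ge c\rho^p\ \text{ if }|y|\le c\rho.
\end{equation}
The second bound follows from homogeneity, continuity and $\Delta_1(0)>0$. Thus, by isotropy, jumps shorter than the depth do not change $M$ on average, and longer jumps increase it.

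We let $r_n=2^n$, $t_n=1/h(r_n)$, $\ell_n=\ell(r_n)$, $U_n=U(t_n)$, and
\[
I_n=\int_{r_n}^{r_{n+1}}\rho^{p-1}T(\rho)\,d\rho,\qquad
e_n=\sum_{j=-\infty}^{n+1}2^{-\vartheta(n-j)}\frac{T(r_j)}{h(r_j)}.
\]
Note that $U_n\le U_{n+1}\le4U_n$ and $\ell_n\le\ell_{n+1}\le4\ell_n$.

\begin{lemma}\label{lem:W}
There are $n_0\ge1$ and positive numbers $W_n$ such that for $n\ge n_0$,
\begin{gather}
W_n\approx r_n^p\,u(t_n),\label{eq:W1}\\
I_nU_n\le W_{n+1}-W_n\le C(I_nU_n+e_nW_n),\label{eq:W2}\\
U_{n+1}-U_n\approx r_n^{2-p}\,W_n/\ell_n.\label{eq:W3}
\end{gather}
\end{lemma}

\begin{proof}
Let $r$ be large, $t=1/h(r)$, $\tau_r=\tau\wedge\sigma_r$ and $\sU(r)=U(t)$. By \eqref{eq:Pruitt},
\[
\E_x\tau_r\le U(t)+Ctu(t)\lesssim\sU(r).
\]
Conversely, $U(t)\le\E_x\tau_r+tm(r)$. Dynkin's formula for a smooth function equal to $0$ on $B_{r/2}$ and to $1$ outside $B_r$ gives $m(r)\le Ch(r)\E_x\tau_r$. Hence $\E_x\tau_r\approx\sU(r)$. We also recall from \eqref{eq:comp} that $m(r)\approx u(t)$ and $T(r)\sU(r)\lesssim m(r)$.

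Define
\[
V(r)=M(x)+\E_x\int_0^{\tau_r}\int_{|z|\le2r}\Delta_{|z|}(X_s)\,\nu(dz)\,ds.
\]
Let $J$ be the time of the first jump longer than $2r$, so that $J\ge\sigma_r$. Dynkin's formula for the process killed at $J$ gives
\begin{equation}\label{eq:V}
V(r)=\E_x\big[M(X_{\tau_r});\,\tau_r<J\big]+T(2r)\,\E_x\int_0^{\tau_r}M(X_s)\,ds.
\end{equation}
To justify this, first stop also when $\delta(X_s)\le\epsilon$, so that $M$ is smooth and harmonic near the path. Then let $\epsilon\to0$, using quasi-left-continuity, the continuity of $M$, and $\Delta_\rho\ge0$. From \eqref{eq:V} and \eqref{eq:Delta} we obtain, for a fixed large $n_0$ and $r\ge r_{n_0}$,
\begin{equation}\label{eq:V1}
\int_{r_{n_0}<|z|\le r}|z|^p\,\sU(|z|)\,\nu(dz)\lesssim V(r)\lesssim r^pm(r).
\end{equation}
For the lower bound we kept only the time before $\tau_{c|z|}$.

Let $E$ be the event that $\sigma_r<\tau$, no jump up to time $\sigma_r$ is longer than $r$, and $\delta(X_{\sigma_r})\ge\epsilon r$. By the strong Markov property,
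\[
m(4r)\le\P_x(E)+T(r)\E_x\tau_r+m(r)\sup\big\{\P_y(\sigma_{4r}<\tau)\colon|y|\le2r,\ \delta(y)\le\epsilon r\big\}.
\]
The probability under the supremum is at most $\P_y(\tau>\theta/h(r))+C\theta$ for every $\theta>0$. By Lemma~\ref{lem:layer} it is as small as we like for small $\epsilon$ and large $r$. As $m(4r)\gtrsim m(r)$, we can absorb the last term. On $E$ we have $M(X_{\sigma_r})\ge c_\epsilon r^p$. So \eqref{eq:V} gives
\begin{equation}\label{eq:V2}
r^pm(r)\lesssim V(r)+r^pT(r)\sU(r).
\end{equation}

We put $W_n=V(r_n)+\sum_{n_0\le j<n}I_jU_j$. Since $r_n^pT(r_n)U_n\lesssim I_{n-1}U_{n-1}$, \eqref{eq:V2} yields $r_n^pm(r_n)\lesssim W_n$. By Tonelli's theorem,
\[
\sum_{n_0\le j<n}I_jU_j\lesssim\sum_{n_0\le j<n}r_j^pU_jT(r_j)
\lesssim\int_{r_{n_0}<|z|\le r_n}|z|^p\,\sU(|z|)\,\nu(dz)+r_n^pU_nT(r_n).
\]
So \eqref{eq:V1} yields $W_n\lesssim r_n^pm(r_n)$, and \eqref{eq:W1} is proved.

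The difference $V(2r)-V(r)\ge0$ has two parts. The jumps with $2r<|z|\le4r$ before time $\tau_r$ contribute at most $Cr^pT(2r)\sU(r)$. The time interval $[\tau_r,\tau_{2r})$ is non-empty only if $\sigma_r<\tau$. By \eqref{eq:Delta} and Lemma~\ref{lem:basic}(a), it contributes at most
\[
Cm(r)\,r^p\int_{|z|\le4r}\Big(\frac{|z|}r\Big)^\vartheta\frac{\nu(dz)}{h(|z|)}.
\]
For $r=r_n$ these two bounds are at most $CI_nU_n$ and $Ce_nW_n$, which gives \eqref{eq:W2}.

Finally, $t_{n+1}/t_n\to4$, so $U_{n+1}-U_n\approx t_nu(t_n)$ by \eqref{eq:comp}. This is \eqref{eq:W3}.
\end{proof}

Iterating \eqref{eq:W2}, for $n_0\le k<n$ we get
\begin{equation}\label{eq:Gron}
W_n\le\exp\Big(C\sum_{k\le j<n}e_j\Big)\Big(W_k+C\sum_{k\le j<n}I_jU_j\Big).
\end{equation}

\subsection{The criterion}\label{sec:crit}

\begin{proposition}\label{prop:N}
We have $\lambda(t)\to0$ if and only if {\bf N} holds.
\end{proposition}

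\begin{proof}
By \eqref{eq:comp}, $\lambda(t)\lesssim\lambda(t_n)$ for $t\in[t_n,t_{n+1}]$. From the definition of $H$ we see that $H(r)\gtrsim H(r_n)$ for $r\in[r_n,r_{n+1}]$. So it is enough to consider $\lambda(t_n)$ and $T(r_n)/H(r_n)$. By \eqref{eq:W1},
\begin{equation}\label{eq:lam}
\lambda(t_n)\approx r_n^pT(r_n)U_n/W_n.
\end{equation}

\emph{The case $p<2$.} As $W_n$ is non-decreasing and $\ell$ is slowly varying, summing \eqref{eq:W3} gives $U_n\lesssim r_n^{2-p}W_n/\ell_n$. Hence $\lambda(t_n)\lesssim T(r_n)/h(r_n)\to0$, and both conditions hold.

\emph{The case $p>2$.} Put $\epsilon=(p-2)/3$. Each of the two conditions implies $T(r)\lesssim r^{\epsilon-p}$. Indeed, under {\bf N} the function $r^pH(r)$ is slowly varying. If $\lambda(t)\to0$, then $T(a(t))=o(u(t))$ and $u$ has index $-p/2$ by Proposition~\ref{prop:suf}.

We may thus assume this bound. Then $\ell$ is bounded, $I_n\lesssim r_n^\epsilon$ and $\sum e_n<\infty$. By \eqref{eq:W2} and \eqref{eq:W3}, the sequence $Y_n=U_n+r_n^{-2\epsilon}W_n$ satisfies
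\[
Y_{n+1}\le(1+Cr_n^{-\epsilon}+Ce_n)Y_n.
\]
So $U_n$ is bounded. Now \eqref{eq:W2} and \eqref{eq:Gron} give $W_n\approx1+\sum_{n_0\le j<n}I_j\approx r_n^pH(r_n)$. By \eqref{eq:lam}, $\lambda(t_n)\approx T(r_n)/H(r_n)$.

\emph{The case $p=2$.} Here $2I_n=\ell_{n+1}-\ell_n$. For $n>n_0$ let
\[
z_n=\frac{W_n}{\ell_nU_n},\qquad\Lambda_n=\min_{n_0\le k<n}\Big\{\frac1{n-k}+\log\frac{\ell_n}{\ell_k}\Big\}.
\]
Rounding $\rho$ up to a power of $2$ in the definition of $H$ shows that $H(r_n)\approx h(r_n)\Lambda_n$. By \eqref{eq:lam}, $\lambda(t_n)\approx T(r_n)/(h(r_n)z_n)$. It therefore suffices to prove that $z_n\approx\Lambda_n$. Both sequences are bounded, the first because $z_n\approx t_nu(t_n)/U_n\le1$.

For the upper bound on $z_n$ fix $k<n$. We may assume that $\ell_n\le2\ell_k$. Since
\[
\frac{T(r_j)}{h(r_j)}\le\frac43\cdot\frac{\ell_j-\ell_{j-1}}{\ell_j}\quad\text{and}\quad\frac{T(r_j)}{h(r_j)}\le1,
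\]
we have $\sum_{k\le j<n}e_j\le C$. So \eqref{eq:Gron} gives $W_n\lesssim W_k+U_n(\ell_n-\ell_k)$, while \eqref{eq:W3} gives $U_n\gtrsim(n-k)W_k/\ell_n$. Hence $z_n\lesssim1/(n-k)+\log(\ell_n/\ell_k)$.

For the lower bound let $k\ge n_0$ be the least index with $U_k\ge U_n/8$ and $\ell_k\ge\ell_n/8$. Then $k<n$. By \eqref{eq:W2}, $W_n\ge U_k(\ell_n-\ell_k)/2$, so
\[
z_n\ge(1-\ell_k/\ell_n)/16\gtrsim\log(\ell_n/\ell_k).
\]
It remains to check that $z_n\gtrsim1/(n-k)$. If $k=n_0$, then $\ell_nU_n\le C$ and $z_n\ge c$. If $k>n_0$, then by minimality $\ell_k<\ell_n/2$ or $U_k<U_n/2$. In the first case $z_n\ge1/32$. In the second, \eqref{eq:W3} gives
\[
U_n\le2(U_n-U_k)\lesssim(n-k)W_n/\ell_n,
\]
as required.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions~\ref{prop:nec} and~\ref{prop:N} show that (a) implies (c). Condition (c) does not involve $x$. So it implies (b), by Propositions~\ref{prop:suf} and~\ref{prop:N} applied at each starting point. Clearly (b) implies (a).
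\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
By Propositions~\ref{prop:suf} and~\ref{prop:N}, cases (i)--(iii) are exhaustive and have the stated limits and indices. They are exclusive, because $\liminf\lambda>0$ in (i) and (ii), while $\lambda\to0$ in (iii).

Let $\bfX$ be unimodal, that is, apart from a possible atom at the origin the law of each increment has a radially non-increasing density. Let $t_k\to\infty$ and $s\in(0,1)$. The law $\zeta_s^k$ of $(X_{st_k}-X_0)/a_k$ converges weakly to the law $\zeta_s$ of $Z_s-Z_0$, which has a continuous density. By monotonicity the densities converge at every point other than $0$. By Scheff\'e's lemma, $\zeta_s^k\to\zeta_s$ in total variation.

Since $\eta_{1-s}^k$ converges weakly to a measure $\eta_{1-s}$, it follows that $\eta_{1-s}^k*\zeta_s^k\to\eta_{1-s}*\zeta_s$ in total variation. By the Markov property, $\eta_1^k\le\eta_{1-s}^k*\zeta_s^k$, and the masses differ by $u((1-s)t_k)/u(t_k)-1$. As $u$ is regularly varying, this difference vanishes when $k\to\infty$ and then $s\to0$. Hence $(\eta_1^k)$ is a Cauchy sequence in total variation, and its limit is $\mu$.
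\end{proof}

\begin{example}
Let $\alpha\in(0,2)$ and $\nu(dz)=|z|^{-d-\alpha}(2+\sin\log|z|)\,dz$. The L\'evy density is radially decreasing and comparable to the stable one. However, $T\approx h$ and $T$ is not regularly varying. So there is no Yaglom limit in any Lipschitz cone, whatever the normalization. The same is true for $\nu(dz)=|z|^{-d}\log^{-2}(e+|z|)\,dz$, where $T$ is slowly varying.
\end{example}

\begin{example}
Let $\nu(dz)=|z|^{-d}(1+|z|)^{-\gamma}\,dz$ with $\gamma>2$. The process has finite variance, and the Yaglom limit exists in every Lipschitz cone. It is $\mu_2$ if $p\le\gamma$, and $\mu_{2,\gamma}$ if $p>\gamma$. In a planar sector of angle $\phi$ we have $p=\pi/\phi$, so the transition occurs at $\phi=\pi/\gamma$.
\end{example}

\begin{example}\label{ex:quadrant}
Let $d=2$ and $\rho_k=\exp(2^k)$. Let $\nu$ be the sum over $k\ge1$ of the uniform distributions on $B_{\rho_k}$ with weights $2^{-k}\rho_k^{-2}$. The process is unimodal and has finite variance, so it has the Yaglom limit $\mu_2$ in every sector of angle $\phi\in(\pi/2,2\pi)$. In the quadrant there is no Yaglom limit. Indeed, {\bf R} fails because $T(\rho_k)/T(\rho_k/2)\to0$. For $r=\rho_k/2$ we have $T(r)\gtrsim2^{-k}r^{-2}$, while the choice $\rho=\rho_{k-1}$ in the definition of $H$ gives $H(r)\lesssim2^{-k}r^{-2}$. So {\bf N} fails too.
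\end{example}

\end{document}
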